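\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Fan}{\operatorname{Fan}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\P}{\mathcal{P}}

\title{Geodesics in noncrossing partition lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brady and McCammond conjectured that the Euclidean orthoscheme complex of the noncrossing partition lattice of a disk is CAT(0), or equivalently, uniquely geodesic.
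We show that the corresponding statement is false, in every rank at least four, for all marked surfaces other than the disk and the annulus.
For the disk and the annulus with at least eight marked points, and so for the dual braid complex on at least eight strands, we show that uniqueness of geodesics fails for an open dense set of Orlicz norms.
This set contains smooth strictly convex norms arbitrarily close to the Euclidean norm.
The conjecture itself remains open.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
In this paper, we study shortest paths in the order complex of Reading's lattice $\NC_{(\S,\M)}$ of noncrossing partitions of a marked surface~\cite{Reading}.
When $\S$ is a disk with $n$ marked points, this is the classical lattice $\NC_n$.
Copies of its order complex fit together to form the dual braid complex, on which the $n$-strand braid group acts freely and cocompactly~\cite{Brady}.
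Brady and McCammond~\cite{BM} gave each maximal simplex the shape $\{0\le h_1\le\cdots\le h_{n-1}\le1\}$ and conjectured that the resulting metric is CAT(0).
That would make every braid group a CAT(0) group.
The conjecture is equivalent to the assertion that any two points are joined by a unique shortest path \cite[Theorem~II.5.4]{BH}.
In this form it makes sense for any marked surface, and for any norm in place of the Euclidean one.
We show that it fails in both directions.

The first result concerns the surface.
If $\S$ is neither a disk nor an annulus, then the orthoscheme complex of $\NC_{(\S,\M)}$ is CAT(0) if and only if the lattice has rank at most three (Theorem~\ref{surface}).

The second and main result concerns the norm.
Orlicz norms are the generalization of $\ell^p$ norms in which $|u|^p$ is replaced by an arbitrary even convex function.
For every $n\ge8$, the Orlicz norms for which the complex of $\NC_n$ is uniquely geodesic form a nowhere dense set (Theorem~\ref{main}).
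The same holds for the dual braid complex and for every marked surface with at least eight marked points (Corollaries~\ref{braid} and~\ref{all surfaces}).
Thus the Brady--McCammond conjecture, if true, is destroyed by arbitrarily small perturbations of the norm, and no argument that applies to all nearby norms can prove it.
We do not prove or disprove the conjecture for the Euclidean norm itself.

The proof exhibits two short paths in the complex of $\NC_8$ that cannot be deformed into one another through short paths.
They correspond to the two ways of splitting $\{1,2,3,4\}$ into pairs of opposite parity.
What separates them is a lower bound on the energy of an arbitrary path (Proposition~\ref{bound}), together with the fact that the functions constant on the blocks of a partition are closed under multiplication.

The conjecture was proved for $n\le5$ in~\cite{BM}, for $n=6$ by Haettel, Kielak and Schwer~\cite{HKS}, and for $n=7$ by Jeong~\cite{Jeong}.
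See~\cite{PV} for a recent account.
Its analog for modular lattices is a theorem of Chalopin, Chepoi, Hirai and Osajda~\cite{CCHO}.
Other norms have been used before to get around the difficulty of the Euclidean one.
Haettel~\cite{Haettel} showed that the $\ell^\infty$ orthoscheme complex of any bounded graded lattice is injective.
Haettel, Hoda and Petyt~\cite{HHP} raised the problem of understanding the $\ell^p$ orthoscheme metrics, and showed that CAT(0) cube complexes are uniquely geodesic for all $1<p<\infty$.
General normed polyhedral spaces with unique geodesics were studied by Burago and Ivanov~\cite{BI}.

Several ingredients of our proofs come from earlier work.
The passage from partitions to linear subspaces is from~\cite{BM}, and the hexagon in Section~\ref{surface sec} is a short spindle in the sense of that paper.
Lemma~\ref{zigzag} is a linear form of the easy half of the formula of Hall~\cite{Hall} and Savitt~\cite{Savitt} for distance in the Hasse diagram of $\NC_n$.
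Deforming paths without lengthening them is in the spirit of Bowditch~\cite{Bowditch}.
Panov and Petrunin~\cite{PP} treat geodesics in a related space as systems of colliding particles, and that is also a good way to picture the paths below.

\subsection*{Organization of this paper}
Section~\ref{surface sec} defines the metrics and treats the Euclidean norm on surfaces other than the disk and the annulus.
Section~\ref{norm sec} proves the theorem on Orlicz norms.
Section~\ref{cons sec} applies it to braid groups and to general marked surfaces, and records what is left open.

\section{The orthoscheme complex of a marked surface}\label{surface sec}
In this section, we set up the metrics used throughout the paper and decide when the Euclidean one is CAT(0) for a surface whose first Betti number is at least two.

\begin{definition}[\emph{Fan and heights}]\label{fan def}
Let $L$ be a graded poset of finite rank~$r$ with least element $\hat0$ and greatest element $\hat1$.
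The \newword{fan} $\Fan(L)$ is the set of weakly increasing, right-continuous step functions $x:\reals\to L$ that equal $\hat0$ far to the left and $\hat1$ far to the right.
The \newword{heights} of $x$ are
\[h_k(x)=\min\{s:\rank x(s)\ge k\}\qquad(k=1,\ldots,r).\]
The functions with values in a given maximal chain form a \newword{cell}, which the map $h=(h_1,\ldots,h_r)$ identifies with the cone $\{h_1\le\cdots\le h_r\}\subseteq\reals^r$.
For $c>0$ and $\delta\in\reals$, we write $cx+\delta$ for the point of the same cell with heights $ch_k(x)+\delta$.
The points whose heights all lie in $[0,1]$ form the order complex $|L|$.
\end{definition}

\begin{definition}[\emph{Length}]\label{length def}
A \newword{polygonal path} consists of points $x_0,\ldots,x_m$, each consecutive pair lying in a common cell and joined by the straight segment in that cell.
Given a norm $N$ on $\reals^r$, its \newword{$N$-length} is $\sum_iN(h(x_i)-h(x_{i-1}))$.
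Taking infima of lengths defines metrics on $\Fan(L)$ and on $|L|$.
A \newword{geodesic} is a shortest path, and a space is \newword{uniquely geodesic} if any two points are joined by exactly one geodesic.
When $N$ is the Euclidean norm, $|L|$ is the \newword{orthoscheme complex} of~$L$.
\end{definition}

We use the terminology of~\cite{Reading}.
Thus $\S$ is a compact, connected, oriented surface, $\M$ is a nonempty finite subset of $\partial\S$, and a noncrossing partition is an isotopy class of collections of disjoint embedded blocks covering $\M$.
We need four facts, which are Theorems 2.11 and 2.12 and Propositions 2.13 and 2.16 of~\cite{Reading}.
\begin{itemize}
\item $\NC_{(\S,\M)}$ is a lattice.
\item It is graded, and $\rank(\P)$ is $|\M|$ minus the Euler characteristic of the union of the blocks of $\P$.
In particular, the lattice has rank $|\M|+b_1(\S)-1$.
\item The interval below $\P$ is the product of the noncrossing partition lattices of the blocks of~$\P$.
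\item $\P\le\P'$ if and only if every arc or boundary segment lying in a block of $\P$ lies, up to isotopy, in a block of $\P'$.
\end{itemize}

\begin{theorem}\label{surface}
Suppose $b_1(\S)\ge2$.
The orthoscheme complex of $\NC_{(\S,\M)}$ is CAT(0) if and only if $|\M|+b_1(\S)-1\le3$.
\end{theorem}

We prepare for the proof by constructing some noncrossing partitions from a graph in $\S$.

\begin{definition}[\emph{Spine}]\label{spine def}
Fix an interior point $o$ of $\S$.
A \newword{spine} is an embedded graph $\Gamma$ with vertex set $\M\cup\{o\}$, meeting $\partial\S$ only in $\M$, with two properties.
First, each edge is a \newword{loop} at $o$ or a \newword{spoke} from $o$ to a marked point.
Second, there are disjoint curves $e^*$, one for each edge $e$, with endpoints in $\partial\S\setminus\M$, such that $e^*$ crosses $e$ once and misses the rest of $\Gamma$, and such that these curves cut $\S$ into disks containing one vertex each.
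In particular, $\S$ deformation retracts onto $\Gamma$.
\end{definition}

Cutting $\S$ into a disk along $b_1(\S)$ curves, and cutting off each marked point by one further curve, gives a spine with $b_1(\S)$ loops and one spoke to each marked point.
As long as there is a loop, some end of a loop is next to a spoke in the cyclic order at $o$.
Sliding that end along the spoke gives a spine with one loop fewer and one spoke more.

\begin{lemma}\label{blocks}
Let $A$ be a set of edges of a spine that consists either of two loops and at least one spoke, or of at least three spokes with distinct marked endpoints.
There is a noncrossing partition $\P(A)$ of rank $|A|-1$ with one block that deformation retracts onto the union of the edges in $A$, the other blocks being points.
If $A\subseteq A'$ are two such sets, then $\P(A)\le\P(A')$.
\end{lemma}

\begin{proof}
Delete a thin strip around $e^*$ for every $e\notin A$, and take the component containing $o$.
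Push it away from $\partial\S$, except at its marked points and along the boundary segments and empty boundary components that it contains entirely.
Call the result $E$.
Every component of $\S\setminus E$ contains one of the curves $e^*$.

For $E$ to be an embedded block, its boundary curves in the interior of $\S$ must not cut out any of the following regions: an unmarked disk, a monogon, a digon against a boundary segment, an unmarked annulus against an empty boundary component, or an unmarked annulus between two of these curves.
Such a region cannot contain~$E$, since $E$ has at least three marked points or carries a free subgroup of $\pi_1(\S)$ of rank two.
It would therefore contain some $e^*$, which would then cut off from $\S$ a disk with no marked points.
The only vertex in that disk would be $o$, and $o$ would have degree one, which it does not.

So $E$ is an embedded block, and we make the remaining marked points into singleton blocks.
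The union of the blocks has Euler characteristic $|\M|+1-|A|$, which gives the rank.
The blocks for $A\subseteq A'$ can be chosen nested.
\end{proof}

We use the following description of links from \cite[Section~5]{BM}.
The \newword{diagonal link} of a bounded graded poset of rank $r$ is the order complex of its proper part, with each maximal simplex shaped as the spherical chamber of the Coxeter group of type $A_{r-1}$.
The Euclidean fan is the product of $\reals$ with the Euclidean cone over the diagonal link.
In rank three, the diagonal link is a bipartite graph with edges of length $\pi/3$.

\begin{proof}[Proof of Theorem~\ref{surface}]
In a lattice of rank at most three, the diagonal link is discrete or is a bipartite graph with no $4$-cycles.
It is therefore CAT(1), and the fan is CAT(0).
Truncating the heights to $[0,1]$ is a $1$-Lipschitz retraction of the fan onto the orthoscheme complex, so the latter is convex in the fan and is CAT(0).

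Now suppose the rank is at least four.
A spine has $|\M|+b_1(\S)\ge5$ edges, and $b_1(\S)\ge2$, so we can choose a spine with two loops $l_1,l_2$ and three spokes $e_1,e_2,e_3$ among its edges.
For nonempty $I\subseteq\{1,2,3\}$, let
\[\P_I=\P\bigl(\{l_1,l_2\}\cup\{e_i:i\in I\}\bigr).\]
This partition has rank $|I|+1$.

An arc or boundary segment in a block of $\P_i$ is a homotopically nontrivial closed path.
Its reduced edge path in $\Gamma$ therefore follows $e_i$, then a nontrivial word in $l_1$ and $l_2$, then $e_i$ again.
It follows that for $j\neq i$ no such curve lies in both $\P_i$ and $\P_j$, so $\P_i\wedge\P_j=\hat0$.
It also follows that $\P_i\not\le\P_{jk}$ when $i\notin\{j,k\}$.
Thus
\begin{equation}\label{hexagon}
\P_1,\ \P_{12},\ \P_2,\ \P_{23},\ \P_3,\ \P_{13}
\end{equation}
are the distinct vertices of a hexagon in the diagonal link $K$ of the rank-four interval $[\hat0,\P_{123}]$.
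The length of each side is the angle between $(1,1,-1,-1)$ and $(1,1,1,-3)$, which is $\arccos(1/\sqrt3)<\pi/3$.

The link of $\P_i$ in $K$ is a complete bipartite graph with edges of length $\pi/2$.
The two neighbors of $\P_i$ in the hexagon lie in the same part, so they are at distance $\pi$.
The link of $\P_{ij}$ in $K$ is the diagonal link of $[\hat0,\P_{ij}]$.
There $\P_i$ and $\P_j$ have no common neighbor, so they are at distance at least $4\pi/3$.
Hence \eqref{hexagon} is a closed local geodesic of length less than $2\pi$, and $K$ is not CAT(1).

In the orthoscheme complex, $K$ is the link of the simplex formed by $\hat0$ and a saturated chain from $\P_{123}$ to $\hat1$.
In a CAT(0) complex with finitely many shapes of cells, all links are CAT(1) \cite[Chapter~II.5]{BH}.
So the complex is not CAT(0).
\end{proof}

\begin{remark}\label{floating}
The partitions $\P_1$, $\P_2$ and $\P_3$ share a neighborhood of $l_1\cup l_2$.
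That subsurface has Euler characteristic $-1$ and would have rank one, but it has no marked point and so is not a block.
A disk or an annulus has no essential subsurface of negative Euler characteristic, and the obstruction in the next section is of a different kind.
\end{remark}

\section{Orlicz norms and the disk}\label{norm sec}
In this section, we vary the norm and prove the main theorem.

\begin{definition}[\emph{Orlicz norm}]\label{orlicz def}
A \newword{Young function} is an even convex function $\Phi:\reals\to[0,\infty)$ that vanishes exactly at $0$.
Its \newword{Orlicz norm} on $\reals^r$, in Amemiya's form, is
\begin{equation}\label{amemiya}
\|u\|_\Phi=\inf_{\tau>0}\ \tau\Bigl(1+\sum_{k=1}^r\Phi(u_k/\tau)\Bigr).
\end{equation}
The function $u^2/4$ gives the Euclidean norm, and a suitable multiple of $|u|^p$ gives the $\ell^p$ norm.
We call $\Phi$ \newword{regular} if it is smooth and $\Phi''$ is bounded below by a positive constant.
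In that case $\|\cdot\|_\Phi$ is smooth and strictly convex, since its dual ball is $\{\xi:\sum_k\Phi^*(\xi_k)\le1\}$, where $\Phi^*$ is the Legendre transform.
We give the set of norms on $\reals^r$ the topology of pointwise convergence, which agrees with uniform convergence on the unit sphere.
\end{definition}

\begin{theorem}\label{main}
Let $L$ be a bounded graded poset of rank $r$ that has an interval isomorphic to $\NC_8$.
The Orlicz norms for which $|L|$ is uniquely geodesic are nowhere dense among the Orlicz norms on $\reals^r$.
In particular, $|L|$ fails to be uniquely geodesic for some smooth strictly convex Orlicz norms arbitrarily close to the Euclidean norm.
\end{theorem}

For comparison, the order complex of a Boolean lattice is a cube, and it is uniquely geodesic for every strictly convex Orlicz norm.

We first study one piecewise linear energy on paths in $\Fan(\NC_8)$, and then transfer the result to Orlicz norms.
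Label the marked points of the disk
\[1,\ 2,\ 3,\ 4,\ 4',\ 3',\ 2',\ 1'\]
in cyclic order, and consider the noncrossing partitions
\[X=11'|22'|33'|44',\qquad Y=12|34|1'4'|2'3',\qquad Z=1234|1'2'3'4'.\]
Their ranks are $4$, $4$ and $6$, and $Y<Z$.
Let $x$ be the point of the fan that jumps to $X$ at $0$ and to $\hat1$ at $13$.
Let $y$ be the point that jumps to $Y$ at $0$, to $Z$ at $9$ and to $\hat1$ at $33$.
Thus
\[h(x)=(0,0,0,0,13,13,13),\qquad h(y)=(0,0,0,0,9,9,33).\]

\begin{definition}[\emph{Timed path, energy and excess}]\label{timed def}
A \newword{timed path} is a polygonal path $(\gamma_t)_{0\le t\le T}$ in which each segment is traversed at constant speed in a positive amount of time.
Put
\[\lambda(w)=|w+1|+4|w|+|w-3|.\]
The \newword{energy} of a timed path in $\Fan(\NC_8)$ is
\[E(\gamma)=\sum_{k=1}^7\int_0^T\lambda\Bigl(\frac{d}{dt}h_k(\gamma_t)\Bigr)\,dt.\]
A timed path is \newword{admissible} if it runs from $x$ to $y+\delta$ for some $\delta\in\reals$.
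Its \newword{excess} is then
\[\Delta(\gamma)=E(\gamma)-(504+22T-2\delta).\]
\end{definition}

We will show that admissible paths of negative excess fall into two classes.
The classes are defined by linear algebra.
For $\pi\in\NC_8$, let $V(\pi)$ be the space of real functions on the marked points that sum to zero on each block of $\pi$.
Let $C(\pi)$ be the space of functions that are constant on each block, modulo constant functions.
Then $V(\pi)$ increases with $\pi$ and has dimension $\rank\pi$, while $C(\pi)$ decreases with $\pi$ and has dimension $7-\rank\pi$.

The blocks of $X$ and $Y$ are the edges of a single $8$-cycle.
So $V(X)\cap V(Y)$ is the line spanned by the function $v$ with
\[v(i)=(-1)^{i+1},\qquad v(i')=(-1)^i.\]
The line $C(Z)$ is spanned by the indicator function $g$ of $\{1,2,3,4\}$.
We write $U$ for the three-dimensional space $C(X)$.

For a point $z$ of the fan and a nonconstant function $f$, put
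\[a_f(z)=\min\{s:f\notin C(z(s))\},\qquad m(z)=\min\{s:v\in V(z(s))\}.\]
On any one cell, each of these is one of the heights, so both are continuous in $z$.
For an admissible path $\gamma$, put
\[F(f)=\min_t\bigl(a_f(\gamma_t)+t\bigr),\quad G=\min_t\bigl(a_g(\gamma_t)-3t\bigr),\quad H=\max_t\,m(\gamma_t),\]
and $\theta=(4H-G)/3$.

\begin{lemma}\label{pin}
Let $\gamma$ be admissible.
If $f\in U$ and $f(1)-f(2)+f(3)-f(4)\neq0$, then $F(f)\le\theta$.
\end{lemma}

\begin{proof}
We have $m(x)=a_g(x)=0$, while $m(y+\delta)=\delta$ and $a_g(y+\delta)=33+\delta$.
So there is a last time $t^*<T$ at which $m(\gamma_t)=a_g(\gamma_t)$.
Let $s^*$ be the common value at that time.

Suppose $t>t^*$, so that $m(\gamma_t)<a_g(\gamma_t)$.
The partition $\pi=\gamma_t(m(\gamma_t))$ then has $v\in V(\pi)$ and $g\in C(\pi)$.
If $f$ were also in $C(\pi)$, the product $fg$ would be constant on the blocks of $\pi$, and the sum of $fgv$ over the eight points would vanish.
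But that sum is $f(1)-f(2)+f(3)-f(4)$.
Hence $a_f(\gamma_t)\le m(\gamma_t)$.

By continuity $a_f(\gamma_{t^*})\le s^*$, so $F(f)\le s^*+t^*$.
On the other hand, $H\ge s^*$ and $G\le s^*-3t^*$, so $\theta\ge s^*+t^*$.
\end{proof}

For $b\in\reals$, let
\[U_b=U\cap\bigcap_{0\le t\le T}C\bigl(\gamma_t(b-t)\bigr).\]
A nonzero $f\in U$ lies in $U_b$ exactly when $b<F(f)$.
So there are real numbers $F_1,F_2,F_3$ such that $\dim U_b=\#\{j:b<F_j\}$ for all $b$.

\begin{proposition}\label{bound}
Every admissible path has $\Delta(\gamma)\ge2(3\theta-F_1-F_2-F_3)$.
\end{proposition}

The proof reads the path along straight lines in the $(t,s)$-plane and applies the following observation to each line.

\begin{lemma}\label{zigzag}
Let $W_0,\ldots,W_n$ be finite-dimensional subspaces of a vector space, each containing or contained in the next.
Then
\[\sum_{i=1}^n|\dim W_i-\dim W_{i-1}|\ \ge\ \dim W_0+\dim W_n-2\dim\bigcap_{i=0}^nW_i.\]
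\end{lemma}

\begin{proof}
The dimension of $W_0\cap\cdots\cap W_i$ drops only at steps where $W_i\subsetneq W_{i-1}$, and then by at most $\dim W_{i-1}-\dim W_i$.
So the decreasing steps contribute at least $\dim W_0-\dim\bigcap W_i$.
Reversing the sequence bounds the increasing steps in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
For $c\in\reals$, let $E_c$ be the sum over $k$ of the total variation of $t\mapsto h_k(\gamma_t)-ct$.
Then $E(\gamma)=E_{-1}+4E_0+E_3$.
The total variation of a piecewise linear function is the integral over $b$ of the number of times it takes the value $b$.
For all but finitely many $b$, the partition $\gamma_t(b+ct)$ changes only finitely often as $t$ varies, and only in the interiors of segments of $\gamma$.
Each change is to a comparable partition, and it changes the rank by at most the number of $k$ with $h_k(\gamma_t)-ct=b$.
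Therefore
\[E_c\ge\int_\reals N_c(b)\,db,\]
where $N_c(b)$ is the total variation of $t\mapsto\rank\gamma_t(b+ct)$.

We bound $N_c(b)$ for each of the three slopes.
Square brackets denote indicator functions.
We use the identity $\int\sum_in_i[b<c_i]\,db=\sum_in_ic_i$, valid when $\sum_in_i=0$.
Write $y'=y+\delta$, so that the heights of $x$ sum to $39$ and those of $y'$ sum to $51+7\delta$.

\smallskip\noindent
\textbf{Slope $-1$.}
Apply Lemma~\ref{zigzag} to the spaces $C(\gamma_t(b-t))$.
The first has dimension $\sum_k[b<h_k(x)]$ and the last has dimension $\sum_k[b<h_k(y')+T]$.
If $b\ge0$, the first space lies in $U$, so the intersection of all the spaces is $U_b$.
Since $U$ has codimension $4$ in $C(\hat0)$, the intersection has dimension at most $\dim U_b+4[b<0]$ in every case.
Integrating,
\begin{equation}\label{first}
E_{-1}\ge90+7\delta+7T-2(F_1+F_2+F_3).
\end{equation}

\smallskip\noindent
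\textbf{Slope $3$.}
Apply Lemma~\ref{zigzag} to the spaces $C(\gamma_t(b+3t))$.
The first has dimension $\sum_k[b<h_k(x)]$ and the last has dimension $\sum_k[b<h_k(y')-3T]$.
The last space is either zero or contains $g$, and $g$ lies in the intersection only if $b<G$.
So the intersection has dimension at most
\[[b<G]+\sum_{k\le6}[b<h_k(y')-3T].\]
The first six heights of $y'$ sum to $18+6\delta$.
Integrating,
\begin{equation}\label{second}
\begin{aligned}
E_3&\ge39+(51+7\delta-21T)-2G-2(18+6\delta-18T)\\
&=54-5\delta+15T-2G.
\end{aligned}
\end{equation}

\smallskip\noindent
\textbf{Slope $0$.}
Apply Lemma~\ref{zigzag} to the spaces $V(\gamma_t(b))$, and let $I$ be their intersection.
The first has dimension $\sum_k[b\ge h_k(x)]$, and its intersection with $V(X)$ has codimension $\sum_{k\ge5}[b\ge h_k(x)]$ in it.
The same holds for the last space, with $y'$ and $Y$ in place of $x$ and $X$.
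The space $I\cap V(X)\cap V(Y)$ is spanned by $v$ if $b\ge H$ and is zero otherwise.
So
\[\dim I\le[b\ge H]+\sum_{k\ge5}[b\ge h_k(x)]+\sum_{k\ge5}[b\ge h_k(y')].\]
Integrating,
\begin{equation}\label{third}
E_0\ge-39-(51+7\delta)+2(H+39+51+3\delta)=90-\delta+2H.
\end{equation}

Adding \eqref{first}, \eqref{second} and four times \eqref{third} gives
\[E(\gamma)\ge504+22T-2\delta+2(4H-G-F_1-F_2-F_3).\qedhere\]
\end{proof}

Let $f_1\in U$ be the indicator function of $\{1,1',2,2'\}$, and let $f_2\in U$ be the indicator function of $\{1,1',4,4'\}$.

\begin{proposition}\label{dichotomy}
If $\gamma$ is admissible and $\Delta(\gamma)<0$, then $F(f_i)>\theta$ for exactly one $i\in\{1,2\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{bound}, some $F_j$ exceeds $\theta$, so $U_\theta\neq0$.
By its definition, $U_\theta$ consists of the functions constant on the blocks of a set partition coarser than $X$.
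We regard this as a set partition of $\{1,2,3,4\}$, and it has at least two blocks.
Applying Lemma~\ref{pin} to the indicator function of a block, we see that every block has as many odd elements as even ones.
The partition is therefore $12|34$ or $14|23$.
So $U_\theta$ is the line spanned by $f_1$ or the line spanned by $f_2$.
\end{proof}

\begin{definition}[\emph{Type}]\label{type def}
The \newword{type} of an admissible path of negative excess is the index $i$ in Proposition~\ref{dichotomy}.
The numbers $F(f_1)$, $F(f_2)$ and $\theta$ depend continuously on the vertices of the path and on the times at which they are reached.
So the type is locally constant on admissible paths of negative excess.
\end{definition}

\begin{proposition}\label{two paths}
There are timed paths $\gamma^1$ and $\gamma^2$ from $x$ to $y$, of types $1$ and $2$ respectively, each with $T=16$ and excess $-8$, along which all heights change at rates in $[-13,3]$.
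\end{proposition}

\begin{proof}
The tables list the vertices of the two paths.
At every vertex $h_1=\cdots=h_4=0$.
A vertex is determined by its other three heights and by the chain of values that it takes besides $\hat0$ and $\hat1$.
The chains in consecutive rows lie in a common chain, so the tables do describe polygonal paths.
The last column is the contribution of $h_5,h_6,h_7$ to the energy of the segment ending in that row.
A height that changes by $d$ in time $\tau$ contributes $|d+\tau|+4|d|+|d-3\tau|$.
\[
\begin{array}{r|l|c|r}
t&\text{values of }\gamma^1_t&(h_5,h_6,h_7)&\\\hline
0&X&(13,13,13)&\\
5&121'2'|343'4'&(0,0,4)&240\\
6&12|34|1'2'|3'4'&(3,3,3)&40\\
9&12|34|1'2'3'4'\ <\ Z&(0,3,12)&84\\
16&Y\ <\ Z&(9,9,33)&228
\end{array}
\]
\[
\begin{array}{r|l|c|r}
t&\text{values of }\gamma^2_t&(h_5,h_6,h_7)&\\\hline
0&X&(13,13,13)&\\
1&11'|232'3'|44'&(0,12,12)&96\\
4&11'|23|2'3'|44'&(9,9,9)&96\\
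5&141'4'|23|2'3'\ <\ 12341'4'|2'3'&(0,8,9)&68\\
7&14|23|1'4'|2'3'\ <\ 12341'4'|2'3'&(6,6,9)&56\\
8&14|23|1'4'|2'3'\ <\ 1234|1'4'|2'3'&(5,9,9)&28\\
13&1234|1'4'|2'3'\ <\ Z&(0,9,24)&140\\
16&Y\ <\ Z&(9,9,33)&108
\end{array}
\]
In each table the last column sums to $592$, and the four constant heights contribute $4\cdot16\cdot\lambda(0)=256$.
So each path has energy $848$, whereas $504+22\cdot16=856$.

On both paths $H\ge m(x)=0$ and $a_g(\gamma_5)=0$, so $G\le-15$ and $\theta\ge5$.
Since $a_{f_2}(\gamma^1_5)=0$, the first path has $F(f_2)\le5$, so it has type $1$.
Since $a_{f_1}(\gamma^2_1)=0$, the second path has $F(f_1)\le1$, so it has type $2$.
\end{proof}

We now pass from the energy to norms.
It is enough for a Young function to contain a copy of $\lambda$ at some scale, however small.

\begin{definition}[\emph{Adapted Young function}]\label{adapted def}
A Young function $\Phi$ is \newword{adapted} if there are real numbers $u_0,\alpha,\beta$ and positive numbers $\varepsilon,\kappa$ such that
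\begin{equation}\label{support}
\Phi(u_0+\varepsilon w)\ge\alpha+\beta w+\kappa\lambda(w)
\end{equation}
for all $w$, with equality for $w\in[-13,3]$, and such that
\begin{equation}\label{balance}
1+7\alpha+22\kappa=(7\beta-2\kappa)u_0/\varepsilon.
\end{equation}
\end{definition}

\begin{example}\label{adapted ex}
Writing $c_+$ for $\max(c,0)$, the function
\[\Phi(u)=\tfrac1{552}\bigl(|u|+2(|u|-13)_++8(|u|-14)_++2(|u|-17)_+\bigr)\]
is adapted, with $u_0=14$, $\varepsilon=1$ and $(\alpha,\beta,\kappa)=(12,7,1)/552$.
\end{example}

\begin{proposition}\label{open}
If $\Phi$ is adapted, then $\Fan(\NC_8)$ fails to be uniquely geodesic for every norm $N$ on $\reals^7$ sufficiently close to $\|\cdot\|_\Phi$.
\end{proposition}

\begin{proof}
Put $\tilde x=\varepsilon x$ and $\tilde y=\varepsilon y+16u_0$.
The \newword{action} of a timed path $\tilde\gamma$ from $\tilde x$ to $\tilde y$ is
\[T+\sum_{k=1}^7\int_0^T\Phi\Bigl(\frac d{dt}h_k(\tilde\gamma_t)\Bigr)\,dt.\]
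By \eqref{amemiya}, the $\|\cdot\|_\Phi$-length of a polygonal path is the infimum of the action over all ways of timing it.

Given $\tilde\gamma$, the path $\gamma_t=(\tilde\gamma_t-u_0t)/\varepsilon$ is admissible, with $\delta=(16-T)u_0/\varepsilon$.
The sum of the heights increases along $\gamma$ by $12+7\delta$.
By \eqref{support}, the action of $\tilde\gamma$ is at least
\[T+7\alpha T+\beta(12+7\delta)+\kappa\bigl(504+22T-2\delta+\Delta(\gamma)\bigr).\]
By \eqref{balance}, this equals $D+\kappa\Delta(\gamma)$, where
\[D=16(1+7\alpha+22\kappa)+12\beta+504\kappa\]
does not depend on the path.
The paths $\tilde\gamma^i_t=\varepsilon\gamma^i_t+u_0t$ use only velocities at which \eqref{support} is an equality.
So they have action $D-8\kappa$, and $\|\cdot\|_\Phi$-length at most $D-8\kappa$.

Call a polygonal path from $\tilde x$ to $\tilde y$ \newword{short} if its $\|\cdot\|_\Phi$-length is less than $D$.
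A short path has a timing of action less than $D$.
For any such timing, the corresponding admissible path has negative excess, and so has a type.
The action is a convex function of the durations of the segments, so these timings form a convex set and all give the same type.
Subdividing a segment does not change the type, and neither does repeating a vertex, since the added segment can be given an arbitrarily small duration.
So every short path has a well-defined type, and $\tilde\gamma^i$ has type~$i$.
Moreover, if polygonal paths from $\tilde x$ to $\tilde y$ converge vertex by vertex to a short path, then they are eventually short and of the same type, as we see by giving them all the same timing.

Choose $\eta\in(0,1)$ with $(1+\eta)(D-8\kappa)<(1-\eta)D$, and let $N$ be a norm with
\[(1-\eta)\|u\|_\Phi\le N(u)\le(1+\eta)\|u\|_\Phi\qquad\text{for all }u.\]
Suppose, for a contradiction, that the fan is uniquely geodesic for $N$.
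The map $h$ is $1$-Lipschitz, so the straight segment between two points of a cell is the geodesic between them.
A geodesic thus meets each cell in a connected set, along which it is straight.
There are finitely many cells, so geodesics are polygonal paths with a bounded number of segments.

Fix $i$.
For $0\le t\le16$, let $\sigma_t$ follow the geodesic from $\tilde x$ to $\tilde\gamma^i_t$ and then follow the rest of $\tilde\gamma^i$.
Its $N$-length is at most that of $\tilde\gamma^i$, so $\sigma_t$ is short by the choice of $\eta$.

We claim that the type of $\sigma_t$ is locally constant in $t$.
Suppose $t_n\to t$.
After repeating vertices and passing to a subsequence, the paths $\sigma_{t_n}$ have a fixed number of segments, lying in fixed cells, and converge vertex by vertex.
The first part of the limit runs from $\tilde x$ to $\tilde\gamma^i_t$ and has length equal to the distance between these points, so it is the geodesic.
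The limit is therefore $\sigma_t$, and along the subsequence $\sigma_{t_n}$ eventually has the type of $\sigma_t$.
As this applies to every sequence $t_n\to t$, the claim follows.

Now $\sigma_0=\tilde\gamma^i$, and $\sigma_{16}$ is the geodesic from $\tilde x$ to $\tilde y$.
So that geodesic has type $i$ for both $i=1$ and $i=2$, which is the desired contradiction.
\end{proof}

\begin{lemma}\label{dense}
For every $r$, the norms of regular Young functions are dense among the Orlicz norms on $\reals^r$, and so are the norms of adapted Young functions.
\end{lemma}

\begin{proof}
Suppose Young functions $\Phi_n$ converge pointwise to a Young function $\Phi$ and satisfy $\Phi_n\ge\Phi-\eta_n$, where $0\le\eta_n\to0$.
Using a fixed $\tau$ in \eqref{amemiya} shows that $\limsup\|u\|_{\Phi_n}\le\|u\|_\Phi$, and \eqref{amemiya} also gives $\|u\|_{\Phi_n}\ge(1-r\eta_n)\|u\|_\Phi$.
So the norms converge.

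Given $\Phi$, convolve it with an even smooth probability density supported in $[-\frac1n,\frac1n]$, subtract the resulting value at $0$, and add $u^2/n$.
This gives a regular Young function $\Phi_n$.
The convolution is at least $\Phi$ by convexity, so the previous paragraph applies.
This proves the first assertion.

For the second, we may assume that $\Phi$ is regular.
Then $u\Phi'(u)-\Phi(u)$ increases from $0$ to $\infty$ on $[0,\infty)$, so it equals $1/7$ at some $u_0>0$.
For small $\varepsilon>0$, put
\[\alpha=\Phi(u_0),\qquad\beta=\varepsilon\Phi'(u_0),\qquad\kappa=\varepsilon^{3/2},\]
and define a convex function $\ell_\varepsilon$ by $\ell_\varepsilon(u_0+\varepsilon w)=\alpha+\beta w+\kappa\lambda(w)$.
As $\varepsilon\to0$, this converges pointwise to the tangent line of $\Phi$ at $u_0$.
For small $\varepsilon$, it is increasing, because its slopes are at least $\Phi'(u_0)-6\sqrt\varepsilon$, and it is negative at $0$, because the tangent line has value $-1/7$ there.
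Hence
\[\Phi_\varepsilon(u)=\max\bigl(\Phi(u),\ell_\varepsilon(|u|)\bigr)\]
is a Young function with $\Phi_\varepsilon\ge\ell_\varepsilon$ everywhere, and its norm converges to $\|\cdot\|_\Phi$ by the first paragraph.

For $w\in[-13,3]$ we have $\Phi(u_0+\varepsilon w)-\alpha-\beta w=O(\varepsilon^2)$, while $\kappa\lambda(w)\ge4\varepsilon^{3/2}$.
So for small $\varepsilon$, the function $\Phi_\varepsilon$ satisfies \eqref{support}, with equality on $[-13,3]$.
Finally,
\[e=(7\beta-2\kappa)u_0/\varepsilon-7\alpha-22\kappa\]
tends to $1$ by the choice of $u_0$.
The function $\Phi_\varepsilon/e$ is adapted, with constants $\alpha/e$, $\beta/e$ and $\kappa/e$.
Its norm is within a factor $\max(e,1/e)$ of the norm of $\Phi_\varepsilon$, so it also converges to $\|\cdot\|_\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Restricting $\|\cdot\|_\Psi$ from $\reals^r$ to seven of the coordinates gives $\|\cdot\|_\Psi$ on $\reals^7$.
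So by Proposition~\ref{open} and Lemma~\ref{dense}, there is an open dense set of Orlicz norms $\|\cdot\|_\Psi$ on $\reals^r$ for which $\Fan(\NC_8)$ is not uniquely geodesic.
Fix such a norm.
That fan is a proper length space, so geodesics exist in it, and some two points are joined by two of them.
The map $z\mapsto cz+\frac12$ scales distances by $c$, so we may assume that all heights along both geodesics are as close to $\frac12$ as we like.

Identify $\NC_8$ with an interval $[P,Q]$ of $L$.
For $z\in\Fan(\NC_8)$ with heights near $\frac12$, let $\iota(z)\in|L|$ equal $\hat0$ below $\frac14$, agree with $z$ on $[\frac14,\frac34)$, and equal $\hat1$ from $\frac34$ on.
The map $\iota$ preserves lengths.
Along a sufficiently short polygonal path in $|L|$ starting at $\iota(z)$, no height reaches $\frac13$ or $\frac23$, so every point takes the value $P$ at $\frac13$ and the value $Q$ at $\frac23$.
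Restricting to $[\frac13,\frac23]$ therefore gives a path in $\Fan(\NC_8)$.
This path is no longer than the original, because deleting coordinates does not increase an Orlicz norm.
So $\iota$ carries our two geodesics to two geodesics of $|L|$ with the same endpoints.

The last assertion of the theorem holds because the norms of regular Young functions are dense.
\end{proof}

\section{Braid groups and other surfaces}\label{cons sec}
In this section, we apply Theorem~\ref{main} to the complexes that motivated it.

\subsection{The dual braid complex}
The maximal simplices of the dual braid complex on $n$ strands have the shape $\{0\le h_1\le\cdots\le h_{n-1}\le1\}$, and they are glued by maps whose linear parts permute the coordinates.
So each Orlicz norm on $\reals^{n-1}$ defines a metric on this complex that is invariant under the braid group.

\begin{corollary}\label{braid}
For $n\ge8$, the Orlicz norms for which the dual braid complex on $n$ strands is uniquely geodesic are nowhere dense among the Orlicz norms on $\reals^{n-1}$.
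\end{corollary}

\begin{proof}
The lattice $\NC_n$ has $\NC_8$ as a lower interval.
The star of a longest edge of the dual braid complex is a copy of $|\NC_n|$, and its points with all heights in $(0,1)$ form an open subset of the complex~\cite{BM}.
The two geodesics in the proof of Theorem~\ref{main} can be placed arbitrarily close to a fixed point of that open set, so they are geodesics of the whole complex.
\end{proof}

\subsection{General marked surfaces}
The next corollary covers in particular the annuli, whose lattices are the planar models of types B and $\widetilde A$ discussed in \cite[Section~4]{Reading}.

\begin{corollary}\label{all surfaces}
If $|\M|\ge8$, then the Orlicz norms for which $|\NC_{(\S,\M)}|$ is uniquely geodesic are nowhere dense.
If $\NC_{(\S,\M)}$ has rank at least $8$, then every neighborhood of the Euclidean norm contains a smooth strictly convex Orlicz norm for which $|\NC_{(\S,\M)}|$ is not uniquely geodesic.
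\end{corollary}

\begin{proof}
Apply Lemma~\ref{blocks} to eight spokes with distinct marked endpoints.
The one nontrivial block of the resulting partition is a disk with eight marked points, so the interval below it is $\NC_8$, and Theorem~\ref{main} applies.

If the rank is at least $8$ and $|\M|<8$, then $b_1(\S)\ge2$.
By Theorem~\ref{surface} and \cite[Theorem~II.5.4]{BH}, the Euclidean norm itself then has the required property.
\end{proof}

\subsection{What remains open}
We have not decided the Euclidean case for the disk or the annulus.
The energy of Definition~\ref{timed def} measures a path only along lines of slopes $-1$, $0$ and $3$, and the two paths of Proposition~\ref{two paths} are built to be economical along those lines.
The Euclidean energy weighs all slopes equally, and we have found no analogous pair of paths for it.
The perturbations in Lemma~\ref{dense} are small in value but not in second derivative, so Theorem~\ref{main} does not decide any particular $\ell^p$ norm with $1<p<\infty$.

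Eight is also the first value of $n$ not covered by \cite{BM,HKS,Jeong}.
We do not know whether $|\NC_n|$ is uniquely geodesic for every strictly convex Orlicz norm when $n\le7$.

\begin{thebibliography}{99}

\bibitem{Bowditch}
B.~H. Bowditch, \emph{Notes on locally CAT(1) spaces}, Geometric group theory (Columbus, OH, 1992), de Gruyter, Berlin, 1995, 1--48.

\bibitem{Brady}
T. Brady, \emph{A partial order on the symmetric group and new $K(\pi,1)$'s for the braid groups}, Adv. Math. \textbf{161} (2001), 20--40.

\bibitem{BM}
T. Brady and J. McCammond, \emph{Braids, posets and orthoschemes}, Algebr. Geom. Topol. \textbf{10} (2010), 2277--2314.

\bibitem{BH}
M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. \textbf{319}, Springer, Berlin, 1999.

\bibitem{BI}
D. Burago and S. Ivanov, \emph{Polyhedral Finsler spaces with locally unique geodesics}, Adv. Math. \textbf{247} (2013).

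\bibitem{CCHO}
J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268} (2020); arXiv:1409.3892.

\bibitem{Haettel}
T. Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, arXiv:2109.07891.

\bibitem{HHP}
T. Haettel, N. Hoda and H. Petyt, \emph{$\ell^p$ metrics on cell complexes}, arXiv:2302.03801.

\bibitem{HKS}
T. Haettel, D. Kielak and P. Schwer, \emph{The 6-strand braid group is CAT(0)}, Geom. Dedicata \textbf{182} (2016).

\bibitem{Hall}
H.~T. Hall, \emph{Meanders in a Cayley graph}, arXiv:math/0606170.

\bibitem{Jeong}
S. Jeong, \emph{The seven-strand braid group is CAT(0)}, Manuscripta Math. \textbf{171} (2023).

\bibitem{PP}
D. Panov and A. Petrunin, \emph{Braid spaces have no geodesic loops}, arXiv:2610.27437.

\bibitem{PV}
C. Postel-Vinay, \emph{The geometric combinatorics of $k$-shuffle braid groups}, arXiv:2610.28986.

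\bibitem{Reading}
N. Reading, \emph{Noncrossing partitions of a marked surface}, arXiv:2212.13799.

\bibitem{Savitt}
D. Savitt, \emph{Polynomials, meanders, and paths in the lattice of noncrossing partitions}, arXiv:math/0606169.

\end{thebibliography}

\end{document}
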